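\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lc}{\operatorname{Lc}}

\title{Ultragraph algebras via maximal paths:\\
a short proof of the groupoid realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Castro, Gon\c{c}alves and van Wyk proved that the Leavitt path algebra and
the C*-algebra of an arbitrary ultragraph are the algebras of a groupoid built
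on a tight spectrum. We give a direct proof, with the same groupoid and the
same isomorphisms, over any unital commutative ring. It uses no classification
of tight filters, no graded or gauge-invariant uniqueness theorem, and no
reduction theorem. Injectivity comes from one short induction in the diagonal
subalgebra, and the C*-algebraic statement follows by completion. We then
recover both generalized uniqueness theorems from a single lemma.
\end{abstract}

\noindent{\bf Keywords:} Ultragraphs, Leavitt path algebras, Steinberg algebras,
groupoid C*-algebras, tight spectrum.

\noindent{\bf MSC2020:} 16S88, 16S35, 46L55, 22A22.

\tableofcontents

\section{Introduction}

In an ultragraph the range of an edge is a set of vertices, possibly infinite.
Tomforde \cite{Tom} attached a C*-algebra $C^*(\G)$ to each ultragraph $\G$, and
Imanfar, Pourabbas and Larki \cite{IPL} introduced its algebraic counterpart
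$L_R(\G)$. The main theorem of de Castro, Gon\c{c}alves and van Wyk
\cite[Theorems 5.5 and 5.9]{CGW} says that one groupoid models both:
\[
L_R(\G)\cong A_R(\F\ltimes_\Delta\T),\qquad
C^*(\G)\cong C^*(\F\ltimes_\Delta\T).
\]
Here $\F$ is the free group on the edges, acting partially on the tight spectrum
$\T$ of the labelled space of $\G$. Sinks, infinite emitters and infinite ranges
are all allowed. Our purpose is to give a short and self-contained proof of this
theorem.

The original proof rests on several earlier theories. It starts from the
classification of tight filters in \cite{BCM1} and uses Stone duality to match
the partial action of \cite{CW} with that of \cite{GR1}. It then applies
\cite{BG} and the partial skew group ring description of $L_R(\G)$ in
\cite{GR1}. That description depends on the graded uniqueness theorem of
\cite{IPL}, which is obtained by approximation from the corresponding theorem
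for graphs. The C*-algebraic half is deduced separately, from the groupoid
models for labelled spaces in \cite{BCM2}.

Related realizations also obtain injectivity from a structure theorem. Hazrat
and Nam \cite{HN}, working over a field and without sinks, use the reduction
theorem of \cite{GR2}. The extension to labelled spaces in \cite{BCGW1} uses a
graded uniqueness theorem proved through Cuntz--Pimsner rings; over fields,
that theorem has recently been derived from a reduction theorem \cite{GNN}.
There are also general frameworks for such results, based on tight
representations \cite{Ex08,St16}, on partial actions on Boolean algebras
\cite{Zh}, and on partial group algebras with relations \cite{BCGW2}.

We need none of these tools. Our proof has three steps.
\begin{enumerate}
\item The maximal paths of $\G$ are dense in $\T$, directly from the definition
of $\T$. All identities can therefore be checked on paths, and the other points
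of $\T$ never have to be described.
\item Sorting monomials by their degree in $\F$ reduces injectivity to the
diagonal. If a diagonal element vanishes on all maximal paths, its part of
length zero involves only finitely many regular vertices. The Cuntz--Krieger
relation absorbs that part, and induction on length finishes the argument.
\item The C*-algebras in question are enveloping C*-algebras of the same
$*$-algebra, so no second injectivity argument is required.
\end{enumerate}

Several ingredients are borrowed, although we prove them here. The partial
action on maximal paths is due to Gon\c{c}alves and Royer \cite{GR1}. The
density of these paths is \cite[Lemma 4.9]{CGW}, where it is deduced from the
classification of tight filters; we use instead the elementary ultrafilter
criterion of \cite[Section 12]{Ex08}. Grading by a free group so that the
identity component is commutative is a familiar device from
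\cite{EL,ExBook}. Stripping off one edge at a time also occurs in proofs of
reduction theorems \cite{GR2,GNN}. The third step is an easy case of results of
Abadie \cite{Ab} and of Clark and Zimmerman \cite{CZ}. What we contribute is the
route through these ideas, and in particular the argument of
Proposition~\ref{prop:diagonal}, which takes the place of the structure theorems.

The paper is arranged as follows. Section~\ref{sec:prelim} contains definitions.
In Section~\ref{sec:groupoid} we prove density and construct the groupoid. The
main theorem is proved in Section~\ref{sec:algebras}, as
Theorems~\ref{thm:alg} and~\ref{thm:cstar}. In Section~\ref{sec:unique} we apply
it to recover the generalized uniqueness theorems
\cite[Theorems 6.11 and 6.13]{CGW}. We do not revisit the results of \cite{CGW}
on shift spaces or on the structure of the abelian core, since neither is needed.

\section{Preliminaries}\label{sec:prelim}

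We fix a unital commutative ring $R$. We write $1_U$ for the indicator function
of a set $U$, and $\Lc(X,R)$ for the algebra of compactly supported, locally
constant functions $X\to R$.

\subsection{Ultragraphs and maximal paths}

An \emph{ultragraph} $\G$ has a countable set $G^0$ of vertices and a countable
set $\G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range
$r(e)\subseteq G^0$. A vertex $v$ is a \emph{sink} if it emits no edge, and is
\emph{regular} if it emits a finite, nonzero number of edges. Let $\G^0$ be the
family of sets obtained from $\emptyset$, the singletons and the ranges $r(e)$ by
taking unions and intersections of two sets at a time. Let $\B$ be the family
obtained when relative complements are allowed as well.

A \emph{path} is a word $\alpha=e_1\cdots e_n$ with $s(e_{i+1})\in r(e_i)$ for
$i<n$. We put $|\alpha|=n$, $s(\alpha)=s(e_1)$ and $r(\alpha)=r(e_n)$. The empty
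word $\omega$ counts as a path, with $r(\omega)=G^0$. Infinite paths are defined
by the same condition on consecutive edges.

A \emph{maximal path} is an infinite path, or a word $\alpha v$ where $\alpha$ is
a path and $v\in r(\alpha)$ is a sink. Let $Y$ be the set of maximal paths. The
source $s(y)$ of $y\in Y$ is the source of its first edge, or $v$ if $y=v$. For a
path $\alpha$ and $y\in Y$, we have $\alpha y\in Y$ exactly when
$s(y)\in r(\alpha)$. Since ranges are nonempty, a walk can always be continued
unless it reaches a sink. Hence \emph{every vertex is the source of a maximal
path, and every edge begins one}.

\subsection{The tight spectrum}

Let $E$ consist of $0$ and the pairs $(\alpha,A)$, where $\alpha$ is a path,
$A\in\B$ and $\emptyset\ne A\subseteq r(\alpha)$. For arbitrary $A\in\B$ we read
$(\alpha,A)$ as $(\alpha,A\cap r(\alpha))$, and $(\alpha,\emptyset)$ as $0$. The set
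$E$ is a semilattice under the commutative product
\begin{align*}
(\alpha,A)(\alpha,B)&=(\alpha,A\cap B),\\
(\alpha,A)(\alpha\gamma,B)&=(\alpha\gamma,B)
 \quad\text{if }\gamma\neq\omega\text{ and }s(\gamma)\in A,
\end{align*}
all other products being $0$. This is the semilattice $E(S)$ of \cite{CGW}, where
$(\alpha,A)$ is written $(\alpha,A,\alpha)$.

A \emph{filter} is a nonempty set $\xi\subseteq E\setminus\{0\}$ such that
$qq'\in\xi$ if and only if $q,q'\in\xi$. Maximal filters are called
\emph{ultrafilters}. The filters form a subspace of $\{0,1\}^E$, and the
\emph{tight spectrum} $\T$ is the closure of the ultrafilters in this subspace.
The set
\[
V_q=\{\xi\in\T: q\in\xi\}
\]
is open in $\T$. It is closed in $\{0,1\}^E$, hence compact. The sets
$V_q\setminus(V_{q_1}\cup\dots\cup V_{q_n})$, with $n\geq0$, form a base of
compact open sets for the Hausdorff space $\T$.

\section{Groupoids for ultragraphs via maximal paths}\label{sec:groupoid}

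In this section we embed $Y$ densely in $\T$. The partial action and the
groupoids of \cite{CGW} are then obtained by continuous extension from $Y$.

\subsection{Maximal paths are dense}

Put $Y_0=\emptyset$ and
$Y_{(\alpha,A)}=\{\alpha y: y\in Y,\ s(y)\in A\cap r(\alpha)\}$. Comparing
prefixes, and recalling that every vertex is the source of a maximal path, we get
\begin{equation}\label{eq:cyl}
Y_q\cap Y_{q'}=Y_{qq'},\qquad Y_q=\emptyset\iff q=0 .
\end{equation}
If $y=\beta z$ with $z\in Y$, we call $(\beta,\{s(z)\})$ a \emph{truncation} of
$y$. As $q$ runs through the truncations of $y$, the sets $Y_q$ decrease and have
intersection $\{y\}$.

\begin{lemma}\label{lem:dense}
The map $y\mapsto\xi_y=\{q\in E:y\in Y_q\}$ is an injection of $Y$ onto a dense
subset of $\T$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyl} each $\xi_y$ is a filter, and truncations show that $\xi_y$
determines $y$. Suppose that $q=(\alpha,A)\notin\xi_y$. Membership in $Y_q$ depends
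on at most the first $|\alpha|+1$ letters of a maximal path. So $y$ has a
truncation $q'$ with $Y_q\cap Y_{q'}=\emptyset$, that is, $qq'=0$. No filter can
then contain both $\xi_y$ and $q$. Thus $\xi_y$ is an ultrafilter and lies in $\T$.

A nonempty basic open set $W=V_q\setminus(V_{q_1}\cup\dots\cup V_{q_n})$ contains
an ultrafilter $\xi$. For each $i$ there is $q_i'\in\xi$ with $q_iq_i'=0$, since
otherwise the elements lying above some member of $q_i\xi$ would form a larger
filter. The product $q'=qq_1'\cdots q_n'$ lies in $\xi$, so it is nonzero. Any
$y\in Y_{q'}$ satisfies $\xi_y\in W$.
\end{proof}

From now on $Y\subseteq\T$, so that $V_q\cap Y=Y_q$. We shall use repeatedly that
\emph{two compact open subsets of $\T$, or two locally constant functions on
$\T$, are equal as soon as they agree on $Y$}.

\subsection{The partial action}

\begin{lemma}\label{lem:extend}
For each edge $e$, the map $y\mapsto ey$ extends uniquely to a homeomorphism
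$\varphi_e:V_{(\omega,r(e))}\to V_{(e,r(e))}$.
\end{lemma}

\begin{proof}
A filter $\xi$ containing $q$ is determined by $\xi\cap qE$. Hence the compact
space $V_q$ is identified with the closure of the image of $Y_q$ in
$\{0,1\}^{qE}$. The rule $(\alpha,A)\mapsto(e\alpha,A)$, $0\mapsto0$, is a
bijection from $(\omega,r(e))E$ onto $(e,r(e))E$, and $y\in Y_{(\alpha,A)}$ if and
only if $ey\in Y_{(e\alpha,A)}$. Relabelling coordinates by this bijection gives
$\varphi_e$. Uniqueness follows from density.
\end{proof}

Let $\F$ be the free group on $\G^1$, with identity $\omega$. For $t\in\F$, compose
the maps $\varphi_e^{\pm1}$ along the reduced word of $t$, on the largest possible
domain. Call the result $\varphi_t:V_{t^{-1}}\to V_t$. In particular,
$\varphi_\omega$ is the identity of $V_\omega=\T$. Cancelling adjacent inverse
factors can only enlarge a domain, so $\varphi_{tu}$ extends
$\varphi_t\varphi_u$. Thus $\Delta=(\{V_t\},\{\varphi_t\})$ is a partial action.
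It preserves $Y$, and $V_t$ is compact open for $t\neq\omega$.

The map $\varphi_e^{-1}\varphi_f$ is empty for $e\ne f$, and $\varphi_e\varphi_f$
is empty unless $ef$ is a path. Hence $V_t=\emptyset$ unless the reduced word of
$t$ is $\alpha\beta^{-1}$ for paths $\alpha,\beta$. For such $t\neq\omega$,
checking on $Y$ gives
\begin{equation}\label{eq:action}
V_t=V_{(\alpha,r(\alpha)\cap r(\beta))},\qquad
\varphi_t(\beta y)=\alpha y\quad\text{for } s(y)\in r(\alpha)\cap r(\beta).
\end{equation}
The \emph{shift} $\sigma:\bigsqcup_eV_e\to\T$ is defined to be $\varphi_e^{-1}$ on
$V_e$.

\begin{remark}
These are the partial action and the shift of \cite[Sections 4.1 and 3.1]{CGW}.
There too $\varphi_{\alpha\beta^{-1}}=\varphi_\alpha\varphi_\beta^{-1}$, where
$\varphi_\alpha:V_{(\omega,r(\alpha))}\to V_{(\alpha,r(\alpha))}$ is a
homeomorphism that attaches the prefix $\alpha$, and $\sigma$ is a continuous map
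that deletes the first edge. These maps agree with ours on $Y$, hence everywhere.
\end{remark}

\subsection{Comparing the two groupoids}

The transformation groupoid is
\[
H=\F\ltimes_\Delta\T=\{(t,\xi)\in\F\times\T:\xi\in V_t\},\qquad
(t,\xi)(u,\varphi_{t^{-1}}(\xi))=(tu,\xi).
\]
With the product topology it is ample and Hausdorff, and its unit space is $\T$.
The Deaconu--Renault groupoid $\Gamma(\T,\sigma)$ consists of the triples
$(\xi,m-n,\eta)$ with $\sigma^m(\xi)=\sigma^n(\eta)$, multiplied by
$(\xi,k,\eta)(\eta,l,\zeta)=(\xi,k+l,\zeta)$. Its basic open sets are obtained by
fixing $m,n$ and letting $\xi,\eta$ range over open sets. The following fact is a
case of \cite[Theorem 5.5]{CW}.

\begin{proposition}\label{prop:DR}
The topological groupoids $H$ and $\Gamma(\T,\sigma)$ are isomorphic.
\end{proposition}

\begin{proof}
The domain of $\sigma^n$ is the disjoint union of the $V_\alpha$ with
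$|\alpha|=n$, and $\sigma^n=\varphi_\alpha^{-1}$ on $V_\alpha$. Therefore
\[
(\alpha\beta^{-1},\xi)\longmapsto
(\xi,\,|\alpha|-|\beta|,\,\varphi_{\beta\alpha^{-1}}(\xi))
\]
is a homomorphism $H\to\Gamma(\T,\sigma)$ which is the identity on units. If
$\alpha\beta^{-1}$ is reduced and the image is a unit, then $|\alpha|=|\beta|$ and
$\xi\in V_\alpha\cap V_\beta$, so $\alpha=\beta$. Hence the homomorphism is
injective. For paths $\alpha,\beta$ and open
$W\subseteq V_{\alpha^{-1}}\cap V_{\beta^{-1}}$, it carries
$\{\alpha\beta^{-1}\}\times\varphi_\alpha(W)$ onto
$\{(\varphi_\alpha(\zeta),|\alpha|-|\beta|,\varphi_\beta(\zeta)):\zeta\in W\}$.
These two families are bases for the two groupoids, so the map is onto and is a
homeomorphism.
\end{proof}

\section{Ultragraph algebras as groupoid algebras}\label{sec:algebras}

We now prove the main theorem. We treat the Leavitt path algebra first, and then
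obtain the C*-algebra by completion.

\subsection{The Leavitt path algebra}

\begin{definition}\label{def:L}
The algebra $L=L_R(\G)$ is the $R$-algebra presented by generators $p_A$
($A\in\G^0$) and $s_e,s_e^*$ ($e\in\G^1$), and the following relations, in which
$p_v=p_{\{v\}}$:
\begin{enumerate}
\item[(L1)] $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(L2)] $p_{s(e)}s_e=s_e=s_ep_{r(e)}$ and $p_{r(e)}s_e^*=s_e^*=s_e^*p_{s(e)}$;
\item[(L3)] $s_e^*s_e=p_{r(e)}$, and $s_e^*s_f=0$ for $e\neq f$;
\item[(L4)] $p_v=\sum_{s(e)=v}s_es_e^*$ for every regular vertex $v$.
\end{enumerate}
\end{definition}

For a path $\alpha=e_1\cdots e_n$ put $s_\alpha=s_{e_1}\cdots s_{e_n}$ and
$s_\alpha^*=s_{e_n}^*\cdots s_{e_1}^*$, with $s_\omega=s_\omega^*=1$ in the
unitization of $L$. By (L1) and (L2),
\begin{equation}\label{eq:ps}
p_As_e=1_A(s(e))\,s_e,\qquad s_e^*p_A=1_A(s(e))\,s_e^* .
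\end{equation}
So $s_es_f=0=s_f^*s_e^*$ unless $ef$ is a path, and
$s_\alpha^*s_\alpha=p_{r(\alpha)}$ for $\alpha\ne\omega$. The span of the
\emph{monomials} $s_\alpha p_As_\beta^*$ contains the generators. By
\eqref{eq:ps} and (L1)--(L3) it is stable under left multiplication by them, so it
equals $L$.

Let $D_n$ be the span of the monomials $s_\gamma p_As_\gamma^*$ with
$|\gamma|\le n$, and let $D=\bigcup_nD_n$ be the \emph{diagonal}. By
\eqref{eq:ps}, each $D_n$ is stable under multiplication by any $p_A$ on either
side.

The \emph{Steinberg algebra} $A_R(H)$ is $\Lc(H,R)$ with the convolution product
\cite{St10}. Write $f\delta_t$ for the function that sends $(t,\xi)$ to $f(\xi)$
and vanishes off $\{t\}\times V_t$. Then
\begin{equation}\label{eq:conv}
A_R(H)=\bigoplus_{t\in\F}\Lc(V_t,R)\,\delta_t,\qquad
(f\delta_t)(g\delta_u)=\bigl(f\cdot(g\circ\varphi_{t^{-1}})\bigr)\delta_{tu}.
\end{equation}
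Functions are extended by zero to $\T$, and we abbreviate $f\delta_\omega$ to $f$.

\begin{lemma}\label{lem:kappa}
There is a surjective homomorphism $\kappa:L\to A_R(H)$ with
\begin{equation}\label{eq:kappa}
\kappa(p_A)=1_{V_{(\omega,A)}},\quad
\kappa(s_e)=1_{V_{(e,r(e))}}\delta_e,\quad
\kappa(s_e^*)=1_{V_{(\omega,r(e))}}\delta_{e^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
For each path $\alpha$, the map $A\mapsto V_{(\alpha,A)}$ on $\B$ preserves unions,
intersections and relative complements, as one checks on $Y$. This gives (L1).
Relations (L2) and (L3) follow from \eqref{eq:conv}, because the sets $V_e$ are
pairwise disjoint, $V_e\subseteq V_{(\omega,\{s(e)\})}$, and
$V_{e^{-1}}=V_{(\omega,r(e))}$. The proposed image of $s_es_e^*$ is $1_{V_e}$. So
(L4) says that a maximal path starting at a regular vertex $v$ begins with exactly
one of the edges emitted by $v$, which is true. Thus $\kappa$ exists. Multiplying
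out with \eqref{eq:conv} and evaluating on $Y$, we find
\begin{equation}\label{eq:monomial}
\kappa(s_\alpha p_As_\beta^*)=1_{V_{(\alpha,A\cap r(\beta))}}\,\delta_{\alpha\beta^{-1}} .
\end{equation}

The compact open sets $U\subseteq\T$ with $1_U\in\kappa(L)$ are closed under finite
unions, intersections and relative complements. By \eqref{eq:monomial} they
include $V_{(\alpha,A)}$ for all $A\in\G^0$, and hence for all $A\in\B$. So they
include the basic open sets, and therefore all compact open sets. This shows that
$\Lc(\T,R)\subseteq\kappa(L)$. Finally, if $t=\alpha\beta^{-1}\neq\omega$ is
reduced and $f\in\Lc(V_t,R)$, then $f\delta_t=f\,\kappa(s_\alpha s_\beta^*)$ by
\eqref{eq:action} and \eqref{eq:monomial}.
\end{proof}

The proof of injectivity starts from a classical fact about additive set
functions (compare \cite{Gro} and \cite[Proposition 2.4]{CGW}).

\begin{lemma}\label{lem:lattice}
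Let $a=\sum_{i=1}^nc_ip_{A_i}$, with $c_i\in R$ and $A_i\in\G^0$. If
$\sum_ic_i1_{A_i}=0$ on $G^0$, then $a=0$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,n\}$ put
$\varepsilon_J=\prod_{i\in J}p_{A_i}\prod_{i\notin J}(1-p_{A_i})$. Then
$\sum_J\varepsilon_J=1$ and $a\varepsilon_J=(\sum_{i\in J}c_i)\varepsilon_J$. In
particular $a\varepsilon_\emptyset=0$. For $J\ne\emptyset$, (L1) gives
$\varepsilon_J=p_B(1-p_C)$, where $B=\bigcap_{i\in J}A_i$ and
$C=\bigcup_{i\notin J}A_i$. If $B\subseteq C$, then $\varepsilon_J=0$. Otherwise,
evaluating the hypothesis at a vertex of $B\setminus C$ gives
$\sum_{i\in J}c_i=0$. So $a\varepsilon_J=0$ for every $J$.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:diagonal}
The homomorphism $\kappa$ is injective on $D$.
\end{proposition}

\begin{proof}
We show by induction that $D_n\cap\ker\kappa=0$. For $a=\sum c_ip_{A_i}\in D_0$
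put $\hat a=\sum c_i1_{A_i}$, so that $\kappa(a)(y)=\hat a(s(y))$ for $y\in Y$.
Every vertex is the source of a maximal path, so Lemma~\ref{lem:lattice} settles
the case $n=0$.

Let $n\geq1$ and $x\in D_n\cap\ker\kappa$. Grouping terms by their first edge,
write
\[
x=a+\sum_{e\in F}s_ex_es_e^*,\qquad
a\in D_0,\quad x_e\in D_{n-1},\quad F\subseteq\G^1\text{ finite}.
\]
If $y\in Y$ does not begin with an edge of $F$, then
$\hat a(s(y))=\kappa(x)(y)=0$. Hence a vertex $v$ with $\hat a(v)\ne0$ is not a
sink, and all the edges it emits lie in $F$. Such vertices are regular, and there
are finitely many of them. Lemma~\ref{lem:lattice} and (L4) now give
\[
a=\sum_v\hat a(v)\,p_v=\sum_{e\in F}\hat a(s(e))\,s_ep_{r(e)}s_e^* .
\]
Absorbing these terms into the $x_e$, we may assume that $a=0$. For $e\in F$, the
element $s_e^*xs_e=p_{r(e)}x_ep_{r(e)}$ then lies in $D_{n-1}\cap\ker\kappa=0$.
Therefore $x=\sum_{e\in F}s_e\,p_{r(e)}x_ep_{r(e)}\,s_e^*=0$.
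\end{proof}

\begin{theorem}\label{thm:alg}
For every ultragraph $\G$ and every unital commutative ring $R$, the formulas
\eqref{eq:kappa} define an isomorphism
$\kappa:L_R(\G)\to A_R(\F\ltimes_\Delta\T)$.
\end{theorem}

\begin{proof}
Only injectivity remains. Splitting off the longest common suffix of the two
paths, we can write any monomial as $s_\alpha(s_\gamma p_As_\gamma^*)s_\beta^*$
with $\alpha\beta^{-1}$ reduced. So each $x\in L$ is a finite sum of terms
$x_t=s_\alpha d_ts_\beta^*$, with $d_t\in D$, indexed by distinct reduced words
$t=\alpha\beta^{-1}$. Moreover $\kappa(x_t)\in\Lc(V_t,R)\delta_t$.

If $\kappa(x)=0$, then every $\kappa(x_t)$ is zero, since the sum in
\eqref{eq:conv} is direct. The element
$s_\alpha^*x_ts_\beta=(s_\alpha^*s_\alpha)d_t(s_\beta^*s_\beta)$ thus lies in
$D\cap\ker\kappa$, and vanishes by Proposition~\ref{prop:diagonal}. Hence
$x_t=s_\alpha(s_\alpha^*x_ts_\beta)s_\beta^*=0$ for all $t$.
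\end{proof}

\begin{remark}
The proof is unchanged if the generators $p_A$ are indexed by $\B$ instead of
$\G^0$, as in \cite{IPL}. So the two definitions of $L_R(\G)$ give isomorphic
algebras, which recovers \cite[Proposition 5.2]{CGW}.
\end{remark}

\subsection{The C*-algebra}

The C*-algebra $C^*(\G)$ is universal for projections $p_A$ and partial isometries
$s_e$ with mutually orthogonal ranges that satisfy (L1), (L4),
$s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$ \cite{Tom}. In a C*-algebra these
conditions are equivalent to (L1)--(L4), with $p_A$ self-adjoint and $s_e^*$ the
adjoint of $s_e$. Thus $C^*(\G)$ is the \emph{enveloping C*-algebra} of the
$*$-algebra $L_\C(\G)$. This means the Hausdorff completion for the seminorm
$\sup_\pi\|\pi(\cdot)\|$, where $\pi$ runs over all $*$-homomorphisms into
C*-algebras.

Consider the $*$-algebras
\begin{equation}\label{eq:three}
A_\C(H)\ \subseteq\ C_c(H)=\bigoplus_tC_c(V_t)\delta_t\ \subseteq\
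\bigoplus_tC_0(V_t)\delta_t .
\end{equation}
The sums are algebraic, the product is given by \eqref{eq:conv}, and
$(f\delta_t)^*=(\bar f\circ\varphi_t)\delta_{t^{-1}}$. By definition, the
enveloping C*-algebras of the second and third are the full groupoid C*-algebra
$C^*(H)$ \cite[Section 3.2]{Sims} and the partial crossed product
$C_0(\T)\rtimes_\Delta\F$ \cite[Chapter 11]{ExBook}.

\begin{theorem}\label{thm:cstar}
For every ultragraph $\G$,
\[
C^*(\G)\cong C^*(\F\ltimes_\Delta\T)\cong C_0(\T)\rtimes_\Delta\F
\cong C^*(\Gamma(\T,\sigma)),
\]
and the first isomorphism is given on generators by \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
For $R=\C$ the isomorphism $\kappa$ preserves adjoints. In view of
Theorem~\ref{thm:alg} and Proposition~\ref{prop:DR}, it suffices to show that the
inclusions \eqref{eq:three} induce isomorphisms of enveloping C*-algebras.

Let $Q$ be any of the three algebras, let $\pi$ be a $*$-homomorphism from $Q$ into
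a C*-algebra, and let $f\delta_t\in Q$. The function
$(f\delta_t)(f\delta_t)^*=|f|^2$ lies in a $*$-subalgebra of $Q$ that is a
C*-algebra in the supremum norm. In the three cases we may take, respectively, the
span of the indicators of finitely many disjoint compact open sets, $C(U)$ for a
compact open set $U$, and $C_0(\T)$. Since $\pi$ is contractive on this
subalgebra, $\|\pi(f\delta_t)\|\le\|f\|_\infty$.

So every such $\pi$ is contractive for the $*$-algebra norm
$\|\sum f_t\delta_t\|_1=\sum\|f_t\|_\infty$. By the Stone--Weierstrass theorem,
$A_\C(H)$ is dense in $Q$ for this norm. Hence each $*$-homomorphism from
$A_\C(H)$ into a C*-algebra extends to $Q$. It follows that the enveloping
seminorm of $Q$ restricts to that of $A_\C(H)$, and that $A_\C(H)$ is dense for it.
\end{proof}

\section{Application to the generalized uniqueness theorems}\label{sec:unique}

In this section we show that injectivity of a homomorphism can be tested on the
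abelian core. We use the compression method of \cite{NR,BNRSW,CEP}; see
\cite{Sta} for recent general results of this kind. For ultragraphs the method is
elementary, because a nontrivial element of $\F$ fixes at most one maximal path.
We identify $L$ with $A_R(H)$ and write its elements as $b=\sum_tb_t\delta_t$.

A \emph{loop} is a path $\gamma=e_1\cdots e_n$, $n\geq 1$, with
$s(\gamma)\in r(\gamma)$. It is \emph{without exits} if no $r(e_i)$ contains a sink
or the source of an edge other than $e_{i+1}$, indices being read modulo $n$.
Equivalently, $\gamma^\infty=\gamma\gamma\cdots$ is the only maximal path with
source $s(\gamma)$. In such a loop each edge determines the next one. The loop is
therefore a power of a loop without exits that is \emph{simple}, meaning that no
edge is repeated.

\begin{definition}
The \emph{abelian core} $M(L_R(\G))$ is the subalgebra generated by $D$ and the
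monomials $s_{\beta\gamma}p_As_\beta^*$ and $s_\beta p_As_{\beta\gamma}^*$, where
$\gamma$ is a loop without exits. The C*-subalgebra of $C^*(\G)$ with the same
generators is denoted by $M(C^*(\G))$.
\end{definition}

Let $\gamma$ be a simple loop without exits, $v=s(\gamma)$ and $z=\gamma^\infty$.
By density, $p_v=1_{\{z\}}$ and $s_\gamma=1_{\{z\}}\delta_\gamma$. So $s_\gamma$ is
invertible in $p_vLp_v$, with inverse $s_\gamma^*$, and its powers
$s_\gamma^k=1_{\{z\}}\delta_{\gamma^k}$, $k\in\Z$, belong to the abelian core. If a
reduced word $\mu\nu^{-1}$ fixes $z$, then $z=\mu z'=\nu z'$ for some $z'\in Y$.
The first edge of $z'$ shows that $|\mu|\equiv|\nu|$ modulo $|\gamma|$, so
$\mu\nu^{-1}$ is a power of $\gamma$. Therefore
\begin{equation}\label{eq:corner}
p_vLp_v=\operatorname{span}_R\{s_\gamma^k:k\in\Z\}.
\end{equation}

The following lemma is a localized form of the reduction theorem of \cite{GR2}.

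\begin{lemma}\label{lem:compress}
Let $b\in L$ and let $W\subseteq\T$ be nonempty and open. There is a maximal path
$y=\beta z\in W$ such that, with $v=s(z)$, the element
$c=p_vs_\beta^*\,b\,s_\beta p_v$ is either a scalar multiple of $p_v$ or a Laurent
polynomial in $s_\gamma$ for a simple loop $\gamma$ without exits. Moreover
$c_\omega(z)=b_\omega(y)$.
\end{lemma}

\begin{proof}
The last equality holds for any $y=\beta z$, by \eqref{eq:conv}. We also note that
the sets $V_q$, for $q$ a truncation of $y$, form a neighbourhood base at $y$.
Indeed, given $q'\in E$, the set $Y_q$ is eventually contained in $Y_{q'}$ or
disjoint from it, and by density the same holds for $V_q$ and $V_{q'}$. Let $K$ be
the finite set of $t\ne\omega$ with $b_t\neq0$.

Suppose that some $y\in W\cap Y$ is fixed by no element of $K$. The sets
$V_{t^{-1}}$ are closed and $\T$ is Hausdorff. So $y$ has a truncation
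$(\beta,\{v\})$ such that $b_\omega$ is constant on $U=V_{(\beta,\{v\})}$ and
$U\cap\varphi_t(U\cap V_{t^{-1}})=\emptyset$ for all $t\in K$. Then
$1_Ub1_U=b_\omega(y)1_U$. Since $1_U=s_\beta p_vs_\beta^*$, we get
$c=b_\omega(y)p_v$.

Suppose instead that every point of $W\cap Y$ is fixed by an element of $K$. If a
reduced word $t=\mu\nu^{-1}\ne\omega$ fixes $y\in Y$, then $y=\mu z'=\nu z'$. After
exchanging $\mu$ and $\nu$ if necessary, $\mu=\nu\lambda$ with $\lambda\neq\omega$.
Then $z'=\lambda z'$, so $y=\nu\lambda^\infty$ is determined by $t$. Hence
$W\cap Y$ is finite. Being dense in $W$, it equals $W$, and its points are
isolated. Pick one, say $y=\nu\lambda^\infty$. For large $k$ we have
$V_{(\nu\lambda^k,\{s(\lambda)\})}=\{y\}$, so $\lambda$ has no exits. Take
$\beta=\nu$ and $z=\lambda^\infty$, and apply \eqref{eq:corner} to the simple loop
of which $\lambda$ is a power.
\end{proof}

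\begin{theorem}
A ring homomorphism $\Phi$ defined on $L_R(\G)$ is injective if and only if it is
injective on $M(L_R(\G))$.
\end{theorem}

\begin{proof}
Let $0\ne b\in\ker\Phi$ and choose $t$ with $b_t\neq0$. If $t\ne\omega$, multiply
$b$ on the right by $1_{V_{t^{-1}}}\delta_{t^{-1}}$; the product has coefficient
$b_t$ at $\omega$. We may thus assume that the open set
$W=\{\xi:b_\omega(\xi)\ne0\}$ is nonempty. Lemma~\ref{lem:compress} then gives a
nonzero element $c\in M(L_R(\G))\cap\ker\Phi$. The other implication is trivial.
\end{proof}

For the C*-algebraic version we quote two standard facts about a second countable,
locally compact Hausdorff \'etale groupoid $H$ (see \cite{Sims}). The canonical map
$\Lambda:C^*(H)\to C_r^*(H)$ is injective on $C_c(H)$. Restriction of functions to
the unit space extends to a faithful conditional expectation
$P_r:C^*_r(H)\to C_0(H^{(0)})$. The next lemma is the usual gauge averaging
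argument.

\begin{lemma}\label{lem:faithful}
The positive contraction $P=P_r\circ\Lambda:C^*(\G)\to C_0(\T)$, which extends
$b\mapsto b_\omega$, is faithful.
\end{lemma}

\begin{proof}
By universality, the circle acts on $C^*(\G)$ by the gauge action, which fixes
each $p_A$ and sends $s_e$ to $\zeta s_e$. Averaging gives a faithful positive
contraction $N$ that fixes the monomials $s_\alpha p_As_\beta^*$ with
$|\alpha|=|\beta|$ and kills the others. In particular $P\circ N=P$.

Take $n\geq0$, a finite set $F$ of edges, and a finite family
$\mathcal C\subseteq\G^0$ that is closed under intersection and contains $r(e)$ for
$e\in F$. Consider the monomials with $|\alpha|=|\beta|\le n$, all edges in $F$, and
$A\in\mathcal C$. By \eqref{eq:ps} and (L3) they span a finite-dimensional
C*-algebra, on which $\Lambda$ is injective and hence isometric. The union of these
algebras is dense in the range of $N$, so $\Lambda$ is isometric on that range. If
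$a\geq0$ and $P(a)=0$, we obtain in turn $\Lambda(N(a))=0$, $N(a)=0$ and $a=0$.
\end{proof}

The equivalence of (1) and (3) below is originally due to Gon\c{c}alves, Li and
Royer \cite{GLR}.

\begin{theorem}
Let $\pi$ be a $*$-homomorphism from $C^*(\G)$ to a C*-algebra. The following are
equivalent:
\begin{enumerate}
\item[(1)] $\pi$ is injective;
\item[(2)] $\pi$ is injective on $M(C^*(\G))$;
\item[(3)] $\pi(p_A)\ne0$ whenever $\emptyset\neq A\in\G^0$, and the unit circle
lies in the spectrum of $\pi(s_\gamma)$ whenever $\gamma$ is a simple loop without
exits.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The elements $p_A$ and $s_\gamma$ in (3) are nonzero and
lie in $M(C^*(\G))$. Each $s_\gamma$ is a unitary in the corner cut out by
$p_{s(\gamma)}$. The gauge action makes its spectrum rotation invariant, so that
spectrum contains the circle. Injective $*$-homomorphisms preserve nonzero
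spectrum, and so (2) implies (3).

Assume (3). By functional calculus, $\|\pi(c)\|=\|c\|$ for elements $c$ of either
form in Lemma~\ref{lem:compress}. If $\ker\pi\ne0$, Lemma~\ref{lem:faithful} gives
a positive $a\in\ker\pi$ with $\|P(a)\|=3$. Choose $b\in L_\C(\G)$ with
$\|a-b\|<1$. Then $|b_\omega|>1$ on the nonempty open set
$W=\{\xi:P(a)(\xi)>2\}$. Applying Lemma~\ref{lem:compress} to $b$ and $W$, we reach
the contradiction
\[
1<|c_\omega(z)|\le\|c\|=\|\pi(c)\|
=\|\pi(p_vs_\beta^*(b-a)s_\beta p_v)\|<1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} F.~Abadie. On partial actions and groupoids.
\emph{Proc. Amer. Math. Soc.}, 132:1037--1047, 2004.

\bibitem{BG} V.~M. Beuter and D.~Gon\c{c}alves. The interplay between Steinberg
algebras and skew rings. \emph{J. Algebra}, 497:337--362, 2018.

\bibitem{BCGW1} G.~Boava, G.~G. de Castro, D.~Gon\c{c}alves, and D.~W. van Wyk.
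Leavitt path algebras of labelled graphs. arXiv:2106.06036, 2021.

\bibitem{BCGW2} G.~Boava, G.~G. de Castro, D.~Gon\c{c}alves, and D.~W. van Wyk.
The dynamical structure of partial group algebras with relations, with
applications to subshift algebras. arXiv:2412.15951, 2024.

\bibitem{BCM1} G.~Boava, G.~G. de Castro, and F.~de L. Mortari. Inverse semigroups
associated with labelled spaces and their tight spectra.
\emph{Semigroup Forum}, 94:582--609, 2017.

\bibitem{BCM2} G.~Boava, G.~G. de Castro, and F.~de L. Mortari. Groupoid models for
the C*-algebra of labelled spaces. \emph{Bull. Braz. Math. Soc. (N.S.)},
51:835--861, 2020.

\bibitem{BNRSW} J.~H. Brown, G.~Nagy, S.~Reznikoff, A.~Sims, and D.~P. Williams.
Cartan subalgebras in C*-algebras of Hausdorff \'etale groupoids.
\emph{Integral Equations Operator Theory}, 85:109--126, 2016.

\bibitem{CEP} L.~O. Clark, R.~Exel, and E.~Pardo. A generalized uniqueness theorem
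and the graded ideal structure of Steinberg algebras. \emph{Forum Math.},
30:533--552, 2018.

\bibitem{CZ} L.~O. Clark and J.~Zimmerman. A Steinberg algebra approach to \'etale
groupoid C*-algebras. arXiv:2203.00179, 2022.

\bibitem{CGW} G.~G. de Castro, D.~Gon\c{c}alves, and D.~W. van Wyk. Ultragraph
algebras via labelled graph groupoids, with applications to generalized uniqueness
theorems. arXiv:2009.01357, 2020. (Numbering refers to the arXiv version.)

\bibitem{CW} G.~G. de Castro and D.~W. van Wyk. Labelled space C*-algebras as
partial crossed products and a simplicity characterization.
\emph{J. Math. Anal. Appl.}, 491:124290, 2020.

\bibitem{Ex08} R.~Exel. Inverse semigroups and combinatorial C*-algebras.
\emph{Bull. Braz. Math. Soc. (N.S.)}, 39:191--313, 2008.

\bibitem{ExBook} R.~Exel. \emph{Partial dynamical systems, Fell bundles and
applications}. Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

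\bibitem{EL} R.~Exel and M.~Laca. Cuntz--Krieger algebras for infinite matrices.
\emph{J. Reine Angew. Math.}, 512:119--172, 1999.

\bibitem{GLR} D.~Gon\c{c}alves, H.~Li, and D.~Royer. Branching systems and general
Cuntz--Krieger uniqueness theorem for ultragraph C*-algebras.
\emph{Internat. J. Math.}, 27:1650083, 2016.

\bibitem{GNN} D.~Gon\c{c}alves, N.~D. Nam, and T.~G. Nam. The reduction theorem for
Leavitt labelled path algebras and its applications. arXiv:2606.14496, 2026.

\bibitem{GR1} D.~Gon\c{c}alves and D.~Royer. Simplicity and chain conditions for
ultragraph Leavitt path algebras via partial skew group ring theory.
arXiv:1706.03628, 2017.

\bibitem{GR2} D.~Gon\c{c}alves and D.~Royer. Representations and the reduction
theorem for ultragraph Leavitt path algebras. arXiv:1902.00013, 2019.

\bibitem{Gro} H.~Groemer. On the extension of additive functionals on classes of
convex sets. \emph{Pacific J. Math.}, 75:397--410, 1978.

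\bibitem{HN} R.~Hazrat and T.~G. Nam. Realizing ultragraph Leavitt path algebras as
Steinberg algebras. arXiv:2008.04668, 2020.

\bibitem{IPL} M.~Imanfar, A.~Pourabbas, and H.~Larki. The Leavitt path algebras of
ultragraphs. \emph{Kyungpook Math. J.}, 60:21--43, 2020.

\bibitem{NR} G.~Nagy and S.~Reznikoff. Abelian core of graph algebras.
\emph{J. Lond. Math. Soc.}, 85:889--908, 2012.

\bibitem{Sims} A.~Sims. \'Etale groupoids and their C*-algebras.
arXiv:1710.10897, 2017.

\bibitem{Sta} C.~Starling. Uniqueness theorems for combinatorial C*-algebras.
arXiv:2604.21116, 2026.

\bibitem{St10} B.~Steinberg. A groupoid approach to discrete inverse semigroup
algebras. \emph{Adv. Math.}, 223:689--727, 2010.

\bibitem{St16} B.~Steinberg. Simplicity, primitivity and semiprimitivity of \'etale
groupoid algebras with applications to inverse semigroup algebras.
arXiv:1408.6014, 2014.

\bibitem{Tom} M.~Tomforde. A unified approach to Exel--Laca algebras and
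C*-algebras associated to graphs. \emph{J. Operator Theory}, 50:345--368, 2003.

\bibitem{Zh} A.~Zhang. Partial actions on generalized Boolean algebras with
applications to inverse semigroups and combinatorial $R$-algebras.
arXiv:2503.01644, 2025.

\end{thebibliography}

\end{document}
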